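\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\per}{\operatorname{per}}
\newcommand{\clz}{C_{\rm LZ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}

\title{Tight Bounds for Counting Palindromic Rich Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word of length $n$ is \emph{rich} if it contains $n$ distinct nonempty palindromes, the largest number possible. We prove that over every fixed alphabet with at least two letters there are $2^{\Theta(n^{2/3})}$ rich words of length $n$. The best earlier bounds known to us have the form $2^{\Omega(\sqrt n)}$ and $2^{n^{1-o(1)}}$. Our lower bound disproves a conjecture of Guo, Shallit and Shur.

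The upper bound rests on the connection, due to Raskhodnikova, Ron, Rubinfeld and Smith, between the compressibility of a word and the number of its distinct short substrings. We show that a rich word over $\sigma$ letters has $O(\sigma k^3)$ distinct substrings of length $k$, improving a quasi-polynomial bound, and that its Lempel-Ziv parsing has $O(\sigma^{1/3}n^{2/3})$ phrases. Both bounds are tight.
\end{abstract}

\section{Introduction}

How many words of a given length contain as many palindromes as a word can? Droubay, Justin and Pirillo~\cite{DJP} observed that a word of length $n$ has at most $n$ distinct nonempty palindromic substrings. Words that attain this bound are called \emph{full}~\cite{BHNR} or \emph{rich}~\cite{GJWZ}. They include all substrings of Sturmian and episturmian words, and they have several structural characterizations~\cite{GJWZ,BDGZ,BPS}. Their number is much less well understood. We write $R_\sigma(n)$ for the number of rich words of length $n$ over an alphabet of $\sigma$ letters.

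Rubinchik and Shur~\cite{RS} computed $R_2(n)$ for $n\le 60$. Guo, Shallit and Shur~\cite{GSS} used run-length encodings to prove that $R_2(n)\ge 2^{\Omega(\sqrt n)}$. They conjectured that this is close to the truth, namely, that
\[
R_2(n)=O\big((n/g(n))^{\sqrt n}\big)
\]
for some function $g$ tending to infinity. In the other direction, Rukavicka~\cite{R17} proved that $R_\sigma(n)$ is subexponential. He also proved that a rich word over a fixed alphabet has at most $k^{O(\log k)}$ distinct substrings of length $k$~\cite{R21}. To our knowledge, no upper bound of the form $2^{O(n^{c})}$ with $c<1$ was known for $R_2(n)$.

In this work we determine $\log R_\sigma(n)$ up to a constant factor, for all $2\le\sigma\le n$.

\paragraph{Compressibility and Distinct Substrings.}
We count rich words by compressing them. The starting point is an idea that Raskhodnikova, Ron, Rubinfeld and Smith~\cite{RRRS} introduced in order to estimate Lempel-Ziv compressibility in sublinear time. Split the phrases of a parsing at a length threshold $\ell$. There is room for only $n/\ell$ long phrases, and the short phrases can be charged to distinct substrings of length $O(\ell)$. So a word with few distinct short substrings has few phrases. For rich words the two terms turn out to be $n/\ell$ and $\sigma\ell^2$, and balancing them gives the exponent $2/3$.

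\subsection{Results for the Number of Rich Words}

Our main result (Theorems~\ref{thm:upper} and~\ref{thm:lower}) is that, for all $2\le\sigma\le n$,
\[
\log R_\sigma(n)=\Theta\big(\sigma^{1/3}n^{2/3}+\sigma\log\sigma\big),
\]
where the implied constants are absolute. The second term accounts for renaming the letters. In particular, $R_2(n)=2^{\Theta(n^{2/3})}$ grows faster than $n^{\sqrt n}$, so the conjecture of~\cite{GSS} is false.

For the upper bound, we guess each letter from the longest palindrome that ends just before it, and record the wrong guesses. Our rule adds a periodic case to the standard extension of rich words studied in~\cite{Vesti,R19}. We show that there are $O(\sigma^{1/3}n^{2/3})$ wrong guesses, and that the same number of bits suffices to locate all of them.

For the lower bound, we concatenate powers of Christoffel words in order of slope and prove that the result is rich. Such products are familiar from digital convexity~\cite{BLPR}, and the exponent $2/3$ arises for the same reason as in Jarn\'{\i}k's convex lattice polygons~\cite{Jarnik}.

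\subsection{Results for Substrings and Lempel-Ziv}

We prove that a rich word has at most $\sigma+(\sigma-1)(k^3-k)/3$ distinct substrings of length $k$, of which $O(\sigma k^2)$ are palindromes. These bounds replace the quasi-polynomial ones in~\cite{R21}. The charging argument of~\cite{RRRS} then shows that the Lempel-Ziv parsing has $O(\sigma^{1/3}n^{2/3})$ phrases. The bounds on substrings and on phrases are optimal up to constant factors.

The main new tool is a Kraft-type inequality for the substrings that can be continued in more than one way. When such a substring is extended to the left, the amount of branching can grow only at a palindrome. This fact is close to known descriptions of rich infinite words by their Rauzy graphs~\cite{BDGZ} and bispecial factors~\cite{BPS}. We assign weights to words, modeled on the lengths of Farey intervals, under which the total branching never grows.

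\subsection{Further Research}

We do not know whether $n^{-2/3}\log R_2(n)$ converges, and we have not tried to optimize the constants. It would also be interesting to find the exact maximum number of length-$k$ substrings of a binary rich word.

\subsection{Organization}

Section~\ref{sec:prelim} collects basic facts on periods and palindromes. Section~\ref{sec:substrings} proves the structural lemmas and applies them to substrings and to Lempel-Ziv. Section~\ref{sec:encoding} gives the encoding, and Section~\ref{sec:lower} gives the lower bounds.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base 2, and all implied constants are absolute. Words are over an alphabet $\Sigma$ of size $\sigma\ge2$. We write $w[i..j]$ for a (contiguous) substring, $\eps$ for the empty word, and $\widetilde u$ for the reversal of $u$. A word $u$ is a \emph{palindrome} if $u=\widetilde u$; this includes $\eps$. The \emph{center} of the occurrence $w[i..j]$ is the integer $i+j$. The number of distinct length-$k$ substrings of $w$ is $d_k(w)$.

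The Lempel-Ziv parsing~\cite{LZ} cuts $w$ into phrases from left to right. Each phrase is the longest prefix of the remaining text that also starts at an earlier position, or a single letter if that prefix is empty. The number of phrases is $\clz(w)$.

\paragraph{Periods.}
An integer $\pi\ge1$ is a \emph{period} of $u$ if $u[i]=u[i+\pi]$ whenever both letters exist. The least period is $\per(u)$. Thus $\per(\eps)=1$, and $\per(u)\le|u|$ for nonempty $u$. If $u$ is a substring of $v$, then $\per(u)\le\per(v)$. The theorem of Fine and Wilf~\cite{FW} states that a word with periods $\alpha,\beta$ and length at least $\alpha+\beta-\gcd(\alpha,\beta)$ also has period $\gcd(\alpha,\beta)$. The following facts are standard.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item[(a)] For distinct letters $a,b$ and every word $u$, we have $\per(ua)+\per(ub)\ge|u|+2$, and likewise $\per(au)+\per(bu)\ge|u|+2$.
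\item[(b)] If $u$ is a substring of $v$ and $|u|\ge2\per(v)$, then $\per(u)=\per(v)$.
\item[(c)] Let $u$ be a palindrome and $1\le\pi\le|u|$. The suffix of $u$ of length $|u|-\pi$ is a palindrome if and only if $\pi$ is a period of $u$.
\item[(d)] If nonempty palindromes $p,p'$ occur in a word with centers $\mu\ne\mu'$, then $|\mu-\mu'|\ge\min\{\per(p),\per(p')\}$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) Let $\alpha=\per(ua)$ and $\beta=\per(ub)$. If $\alpha+\beta\le|u|+1$, then $u$ has period $\gcd(\alpha,\beta)$, and so $a=u[|u|+1-\alpha]=u[|u|+1-\beta]=b$. The second inequality follows by reversal.

(b) Let $\pi=\per(v)$. The word $u$ has period $g=\gcd(\per(u),\pi)$. Any two positions of $v$ at distance $g$ can be shifted into $u$ by a multiple of $\pi$. Hence $v$ has period $g$, and $g=\pi=\per(u)$.

(c) The reversal of this suffix is the prefix of $u$ of the same length.

(d) Call the word $v$. By symmetry, assume $|p|\le|p'|$ and $\Delta=\mu'-\mu>0$. The occurrence of $p'$ starts at most $\Delta/2$ positions after that of $p$, and it ends later. So if $j$ and $j+\Delta$ lie in $p$, then $j+\Delta$ lies in $p'$, and $v[j+\Delta]=v[\mu'-j-\Delta]=v[\mu-j]=v[j]$. Thus $\Delta$ is a period of $p$.
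\end{proof}

\paragraph{Rich Words.}
Let $P_t$ be the longest palindromic suffix of $w[1..t]$. Every shorter palindromic suffix is a proper prefix of $P_t$, so it occurs in $w[1..t-1]$. Each position therefore contributes at most one new palindrome. As observed in~\cite{DJP}, it follows that
\begin{equation}\label{eq:rich}
w\text{ is rich}\iff\text{for every $t$, the word $P_t$ does not occur in }w[1..t-1].
\end{equation}
Prefixes and reversals of rich words are rich. So is a concatenation of rich words over disjoint alphabets.

\section{Distinct Substrings of Rich Words}\label{sec:substrings}

Throughout this section, $w$ is a rich word of length $n\ge\sigma$, and $F$ is the set of all substrings of $w$ and of $\widetilde w$. The \emph{excess} of a word $u$ is
\[
e(u)=\max\big\{0,\ |\{b\in\Sigma: ub\in F\}|-1\big\}.
\]
If $u$ is a suffix of $v$, then $e(u)\ge e(v)$.

We first bound a weighted sum of excesses (\S\ref{sec:struct}). We then use it to count substrings and phrases (\S\ref{sec:lz}) and palindromes with positive excess (\S\ref{sec:pal}).

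\subsection{Structural Lemmas}\label{sec:struct}

For a nonempty word $u$, let $p$ be the longest \emph{proper} suffix of $u$ that is a palindrome, and let $a$ be the letter of $u$ that precedes it. The \emph{weight} of $u$ is
\[
\lambda(u)=\frac1{(|p|+2)\,\per(ap)}.
\]
Set $\lambda(\eps)=1$. The two lemmas below describe how excess and weight change when a letter is added on the left.

\begin{lemma}[Excess]\label{lem:excess}
If $u$ is not a palindrome, then $\sum_{a\in\Sigma}e(au)\le e(u)$. If $u$ is a palindrome, then there is a loopless graph on $\Sigma$, with at most $e(u)$ edges, in which every letter $a$ has degree at least $e(au)$.
\end{lemma}

\begin{lemma}[Weight]\label{lem:weight}
If $u$ is not a palindrome, then $\lambda(au)=\lambda(u)$ for every letter $a$. If $u$ is a palindrome, then $\lambda(au)+\lambda(bu)\le\lambda(u)$ for all distinct letters $a,b$. Moreover, every palindrome $u$ satisfies
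\begin{equation}\label{eq:palweight}
\lambda(u)\ge\frac1{\per(u)\,\big(|u|+2-\per(u)\big)}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:excess}]
Let $F_t$ consist of the substrings of $w[1..t]$ and their reversals. Call the members of $F_t\setminus F_{t-1}$ \emph{new at time $t$}. A suffix of $w[1..t]$ shorter than $P_t$ is not new, since its reversal is a proper prefix of $P_t$. Every other suffix contains $P_t$, and is new by~\eqref{eq:rich}. So the new words are exactly the suffixes of length at least $|P_t|$ and their reversals. In particular:
\begin{quote}
$(*)$ If a suffix $avb$ of $w[1..t]$ is new at time $t$ and is not a palindrome, then $vb$ is also new at time $t$.
\end{quote}

Suppose $u$ is not a palindrome. Take a left and a right copy of $\Sigma$, and join left $a$ to right $b$ if $aub\in F$. Insert each edge at the time when its word is new. Since $u\ne\widetilde u$, at most one edge is inserted at any time. Apply $(*)$ to whichever of $aub$ and $b\widetilde ua$ is the current suffix. It shows that $ub$ or $au$ is new, so one endpoint of the edge was isolated until then. Hence the graph is a forest. If it has no edges, there is nothing to prove. Otherwise, let it have $l$ non-isolated left vertices and $r$ non-isolated right vertices. It has at most $l+r-1$ edges, and so
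\[
\sum_a e(au)\le(l+r-1)-l=r-1\le e(u).
\]

Now suppose $u$ is a palindrome. Join distinct letters $a,b$ if $aub\in F$, or equivalently $bua\in F$. Again at most one edge is inserted at any time, and by $(*)$ it has a previously isolated endpoint. So this graph is a forest too. Every non-isolated vertex $b$ satisfies $ub\in F$, so there are at most $e(u)$ edges. Finally, every letter that follows $au$ in $F$ is either $a$ or a neighbor of $a$. Thus $e(au)$ is at most the degree of $a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
If $u$ is not a palindrome, then $u$ and $au$ have the same longest proper palindromic suffix, preceded by the same letter. This gives the first statement. For $u=\eps$, the other statements hold because every single letter has weight $1/2$.

Let $u$ be a nonempty palindrome, and put $\pi=\per(u)$ and $x=|u|+2$. By Fact~\ref{fact}(c), the longest proper palindromic suffix $p$ of $u$ satisfies $|p|+2=x-\pi$. Every substring of $u$ has least period at most $\pi$. This proves~\eqref{eq:palweight}.

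Let $\alpha=\per(au)$ and $\beta=\per(bu)$, and assume $\alpha\le\beta$. Then $\alpha\ge\pi$, and $\alpha+\beta\ge x$ by Fact~\ref{fact}(a). The function $f(y)=\frac1y+\frac1{x-y}$ on $(0,x)$ decreases up to $y=x/2$, where it attains its minimum $4/x$. If $\alpha\ge x/2$, then $\frac1\alpha+\frac1\beta\le\frac4x\le f(\pi)$. Otherwise, $\frac1\alpha+\frac1\beta\le f(\alpha)\le f(\pi)$. In both cases,
\[
\lambda(au)+\lambda(bu)=\frac1x\Big(\frac1\alpha+\frac1\beta\Big)\le\frac{f(\pi)}x=\frac1{\pi(x-\pi)}\le\lambda(u).\qedhere
\]
\end{proof}

A set of words is \emph{suffix-free} if no member is a proper suffix of another.

\begin{corollary}\label{cor:kraft}
Every finite suffix-free set $U$ satisfies $\sum_{u\in U}e(u)\lambda(u)\le\sigma-1$.
\end{corollary}

\begin{proof}
We claim that $\sum_a e(au)\lambda(au)\le e(u)\lambda(u)$ for every $u$. For a non-palindrome, this is immediate from the two lemmas. For a palindrome, the left side is at most the sum of $\lambda(au)+\lambda(bu)$ over the edges $\{a,b\}$ of the graph in Lemma~\ref{lem:excess}. There are at most $e(u)$ edges, and each contributes at most $\lambda(u)$.

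Arrange all words in a tree in which the children of $u$ are the words $au$. No member of $U$ is an ancestor of another. By the claim and induction on the height, the sum over $U$ is at most the value at the root, which is $e(\eps)\lambda(\eps)\le\sigma-1$.
\end{proof}

\subsection{Counting Substrings and Lempel-Ziv Phrases}\label{sec:lz}

\begin{theorem}\label{thm:substrings}
Let $w$ be a rich word of length $n\ge\sigma$.
\begin{enumerate}
\item For every $k\ge1$, we have $d_k(w)\le\sigma+(\sigma-1)(k^3-k)/3\le\sigma k^3$.
\item $\clz(w)=O(\sigma^{1/3}n^{2/3})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The words of length $j\ge1$ form a suffix-free set, and each has weight at least $\frac1{j(j+1)}$. By Corollary~\ref{cor:kraft}, their excesses sum to at most $(\sigma-1)j(j+1)$. So the number of words of length $j+1$ in $F$ exceeds the number of length $j$ by at most this amount. Summing over $j<k$ gives Item~1.

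Item~2 follows by the charging argument of~\cite{RRRS}, which we recall. A phrase together with the letter after it has no earlier occurrence. Suppose that position $j$ lies in a phrase of length at most $\ell$, and that $\ell\le j\le n-\ell$. Then the window $w[j-\ell+1..j+\ell]$ contains that phrase and the next letter, so the window has no earlier occurrence either. Different positions $j$ thus give different substrings, and the phrases of length at most $\ell$ have total length at most $d_{2\ell}(w)+2\ell$.

By Item~1, there are $O(\sigma\ell^2)$ phrases with length in $(\ell/2,\ell]$. Summing over the powers of two up to a power of two $\ell$ gives $\clz(w)=O(\sigma\ell^2+n/\ell)$. Choose $\ell=\Theta((n/\sigma)^{1/3})$.
\end{proof}

A phrase can be written in $O(\log n)$ bits, so Theorem~\ref{thm:substrings} already gives $\log R_\sigma(n)=O(\sigma^{1/3}n^{2/3}\log n)$. To remove the logarithm, we need a count that also takes periods into account.

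\subsection{Counting Palindromes by Period}\label{sec:pal}

\begin{lemma}\label{lem:pal}
Let $x\ge1$ be an integer and let $\ell\ge x$. The sum of $e(q)$ over all palindromes $q$ with $|q|\le\ell$ and $x\le\per(q)<2x$ is at most $96\,\sigma x\ell$.
\end{lemma}

\begin{proof}
All palindromes in this proof have least period in $[x,2x)$. Call $q$ \emph{reduced} if $|q|<3\per(q)$. A reduced palindrome has length less than $6x$, and by~\eqref{eq:palweight} its weight is at least $1/(8x^2)$. Divide the reduced palindromes into six groups according to $\lfloor|q|/x\rfloor$. If $q$ is a proper suffix of $q'$, then $|q'|-|q|\ge\per(q')\ge x$ by Fact~\ref{fact}(c). So every group is suffix-free. By Corollary~\ref{cor:kraft}, the reduced palindromes have total excess at most $48\sigma x^2$.

If $q$ is not reduced, delete its first $\per(q)$ letters. By Fact~\ref{fact}(b,c), the result is a palindrome with the same least period. Repeat until a reduced palindrome $q_0$ remains. Then $e(q)\le e(q_0)$, and $q$ is determined by $q_0$ and the number of deletions. That number takes at most $\ell/x+1\le2\ell/x$ values.
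\end{proof}

\begin{corollary}
A rich word contains $O(\sigma k^2)$ distinct palindromes of length $k\ge1$.
\end{corollary}

\begin{proof}
A palindrome $q$ has at most $1+e(q)$ extensions $bqb$ in $F$. So the number in question is at most $\sigma$ plus the total excess of the palindromes of length at most $k$. Apply Lemma~\ref{lem:pal} with $\ell=k$, and sum over the powers of two $x\le k$.
\end{proof}

\section{Encoding Rich Words}\label{sec:encoding}

In this section we replace the Lempel-Ziv parsing by one whose boundaries are cheaper to describe. We assume that the first letter of the rich word $w$ occurs nowhere else in $w$. This can be arranged by prepending a new letter, which preserves richness and increases $n$ and $\sigma$ by one.

Call position $t$ \emph{fresh} if the letter $w[t]$ has not occurred before. By~\eqref{eq:rich}, these are exactly the positions with $|P_t|=1$. At every other position,
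\[
P_t=b\,p_t\,b,\qquad\text{where $b=w[t]$ and $p_t$ is a palindromic suffix of $P_{t-1}$.}
\]
At such a position we have $t\ge3$, and $P_{t-1}$ does not start at position 1. We guess $w[t]$ from $P=P_{t-1}$ as follows.
\begin{itemize}
\item If $|P|\ge3\per(P)$, guess $w[t-\per(P)]$, the letter that continues the period.
\item Otherwise, guess the letter that precedes the suffix $P$ in $w[1..t-1]$.
\end{itemize}
A \emph{miss} is a non-fresh position at which the guess is wrong. A miss $t$ is a \emph{jump} if $p_t\ne P_{t-1}$, and an \emph{exit} if $p_t=P_{t-1}$. At an exit the second rule would have been right, so the first rule was the one applied.

Let $\mu_t=2t+1-|P_t|\le2n$ be the center of the suffix $P_t$. The difference $\mu_t-\mu_{t-1}$ equals $|P_{t-1}|+1$ if $t\ge2$ is fresh, and $|P_{t-1}|-|p_t|$ if $t$ is not fresh. Hence, by Fact~\ref{fact}(c),
\begin{equation}\label{eq:shift}
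\mu_t=\mu_{t-1}\qquad\text{or}\qquad\mu_t\ge\mu_{t-1}+\per(P_{t-1}).
\end{equation}

\subsection{Long and Short Misses}

As with phrases, we charge long misses to the length of the word and short misses to distinct substrings.

\begin{lemma}[Long misses]\label{lem:long}
For every $\ell\ge1$, at most $13n/\ell$ misses $t$ have $|p_t|\ge\ell$.
\end{lemma}

\begin{lemma}[Short misses]\label{lem:short}
For every integer $x\ge1$ and every $\ell\ge x$, there are $O(\sigma x\ell)$ misses $t$ with $|p_t|\le\ell$ and $x\le\per(p_t)<2x$.
\end{lemma}

In both proofs, for a miss $t$ we write $P=P_{t-1}$, $p=p_t$ and $b=w[t]$, and we let $b'\ne b$ be the guessed letter. At a jump, $bp$ is a suffix of $P$, and so $pb$ is a prefix of $P$.

\begin{proof}[Proof of Lemma~\ref{lem:long}]
We may assume $\ell\le n$. Consider a jump $t$. If $|P|<3\per(P)$, then $|p|<3\per(P)$. Otherwise, $pb$ and $pb'$ are both substrings of $Pb'$, which has period $\per(P)$, and Fact~\ref{fact}(a) gives $|p|<2\per(P)$. In either case, \eqref{eq:shift} yields $\mu_t-\mu_{t-1}>|p|/3$. So at most $6n/\ell$ jumps have $|p|\ge\ell$.

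Now consider an exit $t$. Here $p=P$, and $\per(Pb')=\per(P)\le|P|/3$. By Fact~\ref{fact}(a),
\[
\per(P_t)\ge\per(Pb)>2|P|/3.
\]
Suppose there is a next exit $t'$. If $\mu_{t'}\ne\mu_t$, let $s>t$ be the first position at which the center changes. Then $P_{s-1}$ contains $P_t$, so~\eqref{eq:shift} gives $\mu_{t'}-\mu_t>2|P|/3$. If $\mu_{t'}=\mu_t$, then $P_{t'-1}$ contains $P_t$ and has the same center as $P$. Since $t'$ is an exit,
\[
|P|+2(t'-t)=|P_{t'-1}|\ge3\per(P_{t'-1})\ge3\per(P_t)>2|P|.
\]
In both cases $t'+\mu_{t'}$ exceeds $t+\mu_t$ by more than $|P|/2$. This quantity never exceeds $3n$, so at most $6n/\ell+1\le7n/\ell$ exits have $|p|\ge\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
We charge each miss to a pair $(q,b)$, where $q$ is a palindrome with
\[
|q|\le|p|,\qquad\per(q)=\per(p),\qquad qb\in F,\qquad e(q)\ge1.
\]

For a jump, take $q=p$. Let $a$ be the letter that precedes the suffix $P$ in $w[1..t-1]$. Then $apb$ occurs in $w[1..t-1]$, whereas $bpb=P_t$ does not. So $a\ne b$. Since $F$ is closed under reversal, it contains both $pa$ and $pb$, and $e(q)\ge1$.

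For an exit, let $q$ be the suffix of $P$ of length $|P|-\per(P)$. By Fact~\ref{fact}(b,c), it is a palindrome with $\per(q)=\per(P)$. The word $qb'$ is a prefix of $P$, and $qb$ is a suffix of $w[1..t]$. So again $e(q)\ge1$.

The pair $(q,b)$ and the type of the miss determine $p$: it is either $q$ itself, or $q$ extended by one period. They therefore determine $P_t=bpb$, and by~\eqref{eq:rich} they determine $t$. For a given $q$ there are at most $e(q)+1\le2e(q)$ choices of $b$. Hence at most $4e(q)$ misses are charged to pairs that contain $q$, and Lemma~\ref{lem:pal} completes the proof.
\end{proof}

\subsection{An Encoding of Optimal Length}

The encoder does not write the position of a miss. It writes the center of $p_t$, and only to a precision of about $\per(p_t)$. Fact~\ref{fact}(d) will show that this is enough. Define the \emph{class} of a miss $t$ to be $\lfloor\log\per(p_t)\rfloor$, and let
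\[
Z=\sigma^{1/3}n^{2/3},\qquad i^*=\big\lfloor\tfrac13\log(n/\sigma)\big\rfloor.
\]

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{center}\textsc{Algorithm I: Encoding a rich word of length $n$}\end{center}
\begin{enumerate}
\item In a field of fixed length, write the set of fresh positions and their letters.
\item Let $t_1<\dots<t_r$ be the misses, and set $\mu_{t_0}=0$. For $j=1,\dots,r$:
\begin{enumerate}
\item Let $i_j$ be the class of $t_j$. Write $i_j-i^*$ in unary, with a sign.
\item Let $g_j=\lfloor(\mu_{t_j}-\mu_{t_{j-1}})/2^{i_j}\rfloor$. Write $g_j$ in a prefix-free code that uses $O(1+\log(1+g_j))$ bits.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:upper}
Algorithm~I maps distinct inputs of length $n\ge\sigma$ to distinct strings of at most $\log(\sigma!)+O(Z)$ bits. Consequently, for all $2\le\sigma\le n$,
\[
R_\sigma(n)\le\sigma!\cdot2^{O(\sigma^{1/3}n^{2/3})}.
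\]
\end{theorem}

\begin{proof}
\emph{Correctness.} Suppose that $w\ne w'$ have the same encoding, and let $t$ be the first position at which they differ. We use primes for the objects associated with $w'$. By Step~1, position $t$ is fresh in neither word. The two words have the same misses before $t$, with the same centers, and they make the same guess at $t$. So $t$ is a miss of at least one of them, say the $j$th miss of $w$. The $j$th miss of $w'$ is then at some position $t'\ge t$.

Both misses have the same class $i_j$ and the same value $g_j$, so $|\mu_t-\mu'_{t'}|<2^{i_j}$. We claim that $\mu_t=\mu'_{t'}$. This is clear if $i_j=0$. Otherwise, $p_t$ and $p'_{t'}$ are nonempty palindromes with least periods at least $2^{i_j}$. Both occur in $w'$, with centers $\mu_t$ and $\mu'_{t'}$, because $p_t$ lies in the common prefix. The claim follows from Fact~\ref{fact}(d).

The palindrome $P'_{t'}$ thus has center $\mu_t$ and covers position $t$. Since $\mu_t-t<t$, we get
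\[
w'[t]=w'[\mu_t-t]=w[\mu_t-t]=w[t],
\]
a contradiction.

\emph{Length.} There are at most $\sigma$ fresh positions, so Step~1 has at most $\sigma!\sum_{s\le\sigma}\binom ns\le\sigma!\,(3n/\sigma)^\sigma$ possible outputs. It uses $\log(\sigma!)+O(Z)$ bits.

Let $N_i$ be the number of misses of class $i$. We claim that
\begin{equation}\label{eq:classes}
N_i=O\big(Z\cdot2^{-|i-i^*|/2}\big).
\end{equation}
A miss of class $i\ge1$ has $|p_t|\ge2^i$, so $N_i\le13n/2^i$ by Lemma~\ref{lem:long}. The same bound is trivial for $i=0$. Since $n/2^{i^*}\le2Z$, this proves~\eqref{eq:classes} for $i\ge i^*$. For $i<i^*$, let $x=2^i$ and $\ell=\sqrt{n/(\sigma x)}$, and note that $\ell\ge x$. Lemmas~\ref{lem:long} and~\ref{lem:short} give
\[
N_i=O(n/\ell+\sigma x\ell)=O\big(\sqrt{\sigma n2^i}\big)=O\big(Z\cdot2^{(i-i^*)/2}\big).
\]

By~\eqref{eq:classes}, we have $\sum_j(1+|i_j-i^*|)=O(Z)$, which bounds the cost of Step~2(a). For Step~2(b), put $\Delta_j=\mu_{t_j}-\mu_{t_{j-1}}\ge0$. Then
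\[
\log(1+g_j)\le|i_j-i^*|+\log\big(1+\Delta_j/2^{i^*}\big)\le|i_j-i^*|+2\Delta_j/2^{i^*}.
\]
Since $\sum_j\Delta_j\le2n$, these terms also sum to $O(Z)$.

Finally, prepending a new letter replaces $n$ and $\sigma$ by $n+1$ and $\sigma+1$. The resulting change in the bound is absorbed by the $O(Z)$ term.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that Theorems~\ref{thm:substrings} and~\ref{thm:upper} are tight.

\begin{theorem}\label{thm:lower}
Let $2\le\sigma\le n$ and $k\ge1$.
\begin{enumerate}
\item $\log R_\sigma(n)=\Omega(\sigma^{1/3}n^{2/3}+\sigma\log\sigma)$.
\item Some rich word $w$ over $\sigma$ letters has $d_k(w)=\Omega(\sigma k^3)$.
\item Some rich word $w$ of length $n$ over $\sigma$ letters has $\clz(w)=\Omega(\sigma^{1/3}n^{2/3})$.
\end{enumerate}
\end{theorem}

All three items come from one family of binary words.

\subsection{A Family of Binary Rich Words}

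Define morphisms $G$ and $H$ on words over $\{\la,\lb\}$ by
\[
G(\la)=\la,\quad G(\lb)=\la\lb,\qquad\qquad H(\la)=\la\lb,\quad H(\lb)=\lb.
\]
Both are injective. No image under $G$ contains $\lb\lb$, and no image under $H$ contains $\la\la$.

Let $T$ be a finite ordered binary tree in which every internal node has two children. If $T$ is a single leaf, the \emph{$T$-words} are the words $\la^i\lb^j$ with $i,j\ge1$. If $T$ has left and right subtrees $T_1$ and $T_2$, the $T$-words are the words
\[
X=G(X_1)\,H(X_2),\qquad\text{where $X_1$ is a $T_1$-word and $X_2$ is a $T_2$-word.}
\]
The following properties of a $T$-word $X$ hold by induction on $T$.
\begin{enumerate}
\item[(i)] $X$ starts with $\la$ and ends with $\lb$, and both $\la X$ and $X\lb$ are $T$-words.
\item[(ii)] No run of $\lb$'s in $X$ is longer than the final one. The length of the final run is the exponent $j$ at the rightmost leaf plus the depth of that leaf.
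\end{enumerate}
For (ii), note that $H$ lengthens every run of $\lb$'s in $X_2$ by one, and that all other runs of $\lb$'s in $X$ have length one.

The first lemma below is a special case of a result in~\cite{GJWZ}. We include a short proof.

\begin{lemma}\label{lem:morphism}
If a binary word $X$ is rich, then so are $G(X)$ and $H(X)$.
\end{lemma}

\begin{lemma}\label{lem:family}
Every $T$-word is rich.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:morphism}]
For every word $v$, the reversal of $G(v)\la$ is $G(\widetilde v)\la$. So each of the $|X|+1$ palindromes $p$ in $X$, including $\eps$, gives a palindrome $G(p)\la$ in $G(X)\la$. These are distinct, and they start with $\la$. If $p$ ends with $\lb$, then deleting the two outer letters of $G(p)\la$ gives a further palindrome, which starts with $\lb$. By~\eqref{eq:rich}, the number of such $p$ equals the number $m$ of $\lb$'s in $X$. We have found $|X|+1+m=|G(X)\la|$ distinct nonempty palindromes. So $G(X)\la$ is rich, and so is its prefix $G(X)$.

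Let $E$ be the map that reverses a word and exchanges the two letters. It preserves richness, and $H(X)=E(G(E(X)))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
We use induction on $T$. The words $\la^i\lb^j$ are rich. Let $X=G(X_1)H(X_2)$. Write $X_1=Y_1\lb^r$ and $X_2=\la^sY_2$, where $r,s\ge1$, the word $Y_1$ ends with $\la$, and $Y_2$ starts with $\lb$. Then
\begin{equation}\label{eq:umv}
X=UMV,\qquad\text{where}\quad U=G(Y_1),\quad M=(\la\lb)^{r+s},\quad V=H(Y_2).
\end{equation}
The words $UM=G(X_1\lb^s)$ and $MV=H(\la^rX_2)$ are rich, by property (i), the induction hypothesis and Lemma~\ref{lem:morphism}.

We claim that every common substring $v$ of $UM$ and $MV$ occurs in $M$. Such a word contains neither $\la\la$ nor $\lb\lb$, so its letters alternate. Since $U$ ends with $\la$ and $M$ starts with $\la$, an occurrence of $v$ in $UM$ lies entirely in $U$ or entirely in $M$. Suppose it lies in $U$. Then the $\lb$'s of $v$ come from consecutive $\lb$'s of $Y_1$, and by (ii) there are at most $r$ of them. So $|v|\le2r+1<|M|$. Every alternating word shorter than $M$ occurs in $M$, and the claim follows.

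Hence $UM$ and $MV$ share at most $|M|$ nonempty palindromes, and $X$ contains at least $|UM|+|MV|-|M|=|X|$ of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Label the root of a tree by the identity morphism, and label the left and right children of a node $h$ by $h\circ G$ and $h\circ H$. Unrolling the definition shows that the $T$-words are the products
\begin{equation}\label{eq:product}
\prod_{h}h\big(\la^{i_h}\lb^{j_h}\big),\qquad i_h,j_h\ge1,
\end{equation}
taken over the leaves $h$ of $T$ from left to right.

On pairs of letter counts, $G$ acts as $(x,y)\mapsto(x+y,y)$ and $H$ acts as $(x,y)\mapsto(x,x+y)$. By the subtractive Euclidean algorithm, mapping $h$ to the letter counts of $h(\la\lb)$ is a bijection from the nodes of the infinite binary tree to the pairs of coprime positive integers.

The length $|h(\la\lb)|$ increases from parent to child. For $K\ge2$, let $T_K$ be the tree whose internal nodes are those $h$ with $|h(\la\lb)|\le K$. They correspond to the coprime pairs with sum at most $K$, of which there are $\Theta(K^2)$ and at most $K^2/2$. So $T_K$ has $\Omega(K^2)$ and at most $K^2$ leaves. If a leaf $h$ has parent $g$, then $h(\la)$ and $h(\lb)$ are substrings of $g(\la\lb)$. Hence both have length at most $K$.

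To pass from two letters to $\sigma$ letters, we will concatenate $\rho=\lfloor\sigma/2\rfloor$ binary rich words over disjoint alphabets.

\paragraph{The Number of Rich Words (Item 1).}
First let $\sigma=2$. Since $R_2(n)\ge2$, we may assume $n\ge24$. Set $K=\lfloor(n/3)^{1/3}\rfloor$. In~\eqref{eq:product}, take $T=T_K$, all $j_h=1$, and arbitrary $i_h\in\{1,2\}$. This gives $2^{\Omega(K^2)}$ choices, and each resulting word has length at most $3K^3\le n$.

For any fixed tree, with all $j_h=1$, the word determines the exponents $i_h$. This is clear for a single leaf. Otherwise, consider~\eqref{eq:umv}. The last occurrence of $\la\la$ in $X$ straddles the boundary between $U$ and $M$, so $X$ determines $U$. By (ii), the number $r$ depends only on the tree. Thus $X$ determines $G(X_1)=U(\la\lb)^r$ and $H(X_2)$. It therefore determines $X_1$ and $X_2$, and induction applies.

All of our words end with a run of $\lb$'s of the same length, so they remain distinct when padded with $\lb$'s to length $n$. By (i) and Lemma~\ref{lem:family}, the padded words are rich. Hence $\log R_2(n)=\Omega(n^{2/3})$.

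For general $\sigma$, split the $n$ positions into $\rho$ blocks of length at least $\lfloor n/\rho\rfloor$, and give each block its own pair of letters. This shows that
\[
\log R_\sigma(n)=\Omega\big(\rho\lfloor n/\rho\rfloor^{2/3}\big)=\Omega(\sigma^{1/3}n^{2/3}).
\]
Also $R_\sigma(n)\ge\sigma!$, because a permutation of the alphabet followed by copies of its last letter is rich. Item~1 follows by taking the larger of the two bounds.

\paragraph{Distinct Substrings (Item 2).}
It suffices to find a binary rich word with $\Omega(k^3)$ distinct substrings of length $k$, and to concatenate $\rho$ copies over disjoint alphabets. For $k<4$, take $\la^k$. For $k\ge4$, set $K=\lfloor k/2\rfloor$. Let $X$ be the $T_K$-word with $j_h=1$ and $i_h=\lceil2k/|h(\la)|\rceil$. Its length is at most $(2k+2K)K^2\le k^3$.

Let $g$ be an internal node, and let $u=g(\la\lb)$. The leftmost leaf $h$ in the right subtree of $g$ satisfies $h(\la)=u$. So $X$ contains a power of $u$ of length at least $2k$. For every cyclic rotation $v$ of $u$, it therefore contains the length-$k$ prefix of $vvv\cdots$.

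The letter counts of $u$ are coprime. So no rotation of $u$ is a proper power, and its $|u|$ rotations are distinct. Rotations that come from different nodes have different letter counts. If rotations $v$ and $v'$ give the same length-$k$ prefix, then, since $|v|+|v'|\le k$, the Fine--Wilf theorem makes them powers of a common word. This forces $v=v'$. Hence
\[
d_k(X)\ge\sum_{g\text{ internal}}|g(\la\lb)|=\Omega(K^3).
\]
The last step holds because the sum has $\Omega(K^2)$ terms, and for every $y$ at most $y^2$ of them are at most $y$.

\paragraph{Lempel-Ziv Phrases (Item 3).}
Let $m=\lfloor n/\rho\rfloor$. If $m<64$, then $n=O(\sigma)$, and any rich word of length $n$ that uses all the letters has at least $\sigma$ phrases. Otherwise, set $k=\lfloor m^{1/3}\rfloor\ge4$. The word constructed for Item~2 has length at most $\rho k^3\le n$. Pad it to length $n$ by repeating its last letter, and call the result $w$. By (i) and Lemma~\ref{lem:family}, it is still rich. The first structural lemma of~\cite{RRRS} states that $\clz(w)\ge d_k(w)/k$ for every word $w$ and every $1\le k\le|w|$. Thus $\clz(w)=\Omega(\sigma k^2)=\Omega(\sigma^{1/3}n^{2/3})$. \qed

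\end{document}
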